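\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\bnu}{\overline\nu_\eps}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Narrow escape at low friction]{The narrow escape problem for the Langevin dynamics at low friction: a variational principle over first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the narrow escape problem for the underdamped Langevin dynamics with a potential, in a piecewise smooth domain whose wall reflects specularly except on small absorbing windows. The friction may tend to zero with the windows. We prove that the exit rate, the quasi-stationary distribution and the law of the exit position and velocity are asymptotically given by the ground state of a symmetric variational problem, posed on the Sobolev first integrals of the frictionless billiard. Nothing is assumed about the dynamics of this billiard. In the plane, the result holds for all bounded frictions that are at least of the order of the total length of the windows. In higher dimension it holds under a Kato-type condition. We deduce the friction thresholds for the validity of transition state theory. We also derive the energy-diffusion master equation of unimolecular rate theory for ergodic tables, irrational polygons and hard disks in a box, and show that it gives the wrong rate in the disk.
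\end{abstract}

\maketitle

\section{Introduction and Motivation}

In the \emph{narrow escape problem}, a particle moves in a container whose wall reflects it, except on a few small windows. One asks when and where it gets out. This is the basic model of a metastable state held together by an entropic barrier. Leli\`evre, Rachid and Stoltz~\cite{LRS} applied the quasi-stationary distribution approach to a Brownian particle in the disk. They left open the case of the underdamped Langevin dynamics, which is the model used in molecular dynamics and whose generator is neither elliptic nor self-adjoint.

The Brownian model corresponds to infinite friction. We treat here bounded frictions, down to values so small that the particle thermalizes on the same time scale as it escapes. In that regime it follows the deterministic billiard for many collisions, and the exit event depends on the whole geometry of the container. We show that this dependence goes through a single object, the space of first integrals of the billiard whose velocity gradient is square integrable.

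\subsection{Mathematical framework}

Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded connected Lipschitz open set, with surface measure $\sigma$ and outward normal $n$. We assume that $\partial\Omega$ is contained in a finite union of hypersurfaces $\{h_i=0\}$, where $h_i\in C^2(\R^d)$ and $\nabla h_i\ne0$ on $\{h_i=0\}$. We also assume that $\partial\Omega$ is $C^2$ outside a closed set $\cS$ with $\sigma(\cS)=0$. Let $U$ be a smooth potential on $\overline\Omega$, extended to $\R^d$ with compact support. The process $Z_t=(X_t,V_t)$ evolves in $D=\Omega\times\R^d$ according to
\begin{equation}\label{eq:sde}
dX_t=V_t\,dt,\qquad dV_t=-\nabla U(X_t)\,dt-\gamma V_t\,dt+\sqrt{2\gamma}\,dB_t .
\end{equation}
At a point $y$ of the wall, the velocity $v$ is replaced by $\cR_yv=v-2(v\cdot n(y))n(y)$. The process is constructed in Appendix~\ref{app:process}. For $\gamma=0$ it is the billiard flow $\Phi_t$. We set
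\[
H=\tfrac12|v|^2+U(x),\qquad \Sigma_\pm=\{(y,v):\ y\in\partial\Omega\setminus\cS,\ \pm v\cdot n(y)>0\}.
\]
The Gibbs probability measure on $D$ and the associated flux measure on $\Sigma_\pm$ are
\[
d\mu=\mathcal Z^{-1}e^{-H}dx\,dv,\qquad d\nu=\mathcal Z^{-1}e^{-H}|v\cdot n|\,d\sigma\,dv .
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\mu)$, and
\[
\cE(u,w)=\int_D\nabla_vu\cdot\nabla_vw\,d\mu,\qquad \cE(u)=\cE(u,u).
\]

The union of the windows is a closed set $\Gamma^\eps\subset\partial\Omega$ of positive area, whose relative boundary $\partial\Gamma^\eps$ has zero area. The friction $\gamma=\gamma_\eps>0$ also depends on the small parameter $\eps$. Let $\Gamma^\eps_\pm=\Sigma_\pm\cap(\Gamma^\eps\times\R^d)$. The exit event is the pair $(\tau,Z_{\tau-})$, where
\[
\tau=\inf\{t>0:\ X_t\in\Gamma^\eps\}.
\]
A probability measure $\pi$ is \emph{quasi-stationary} if $\mathbb P_\pi[Z_t\in\cdot\mid t<\tau]=\pi$ for all $t$. Transition state theory, which here is Knudsen's law of effusion, predicts that the exit rate is the equilibrium flux
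\[
\kappa_\eps=\nu(\Gamma^\eps_\pm)=\frac1{\sqrt{2\pi}}\,\frac{\int_{\Gamma^\eps}e^{-U}d\sigma}{\int_\Omega e^{-U}dx}.
\]

\subsection{Main results}

The space of \emph{Sobolev first integrals} is
\[
\cI=\{\varphi\in L^2(\mu):\ \cE(\varphi)<\infty,\ \ \varphi\circ\Phi_t=\varphi\text{ a.e. for every }t\}.
\]
It depends neither on the windows nor on the friction. A first integral is constant along almost every trajectory. It therefore has values $\nu$-a.e.\ on $\Sigma_\pm$, and $\varphi(y,v)=\varphi(y,\cR_yv)$. We define
\begin{equation}\label{eq:Lambda}
\Lambda_\eps=\inf\Big\{\gamma_\eps\,\cE(\varphi)+\int_{\Gamma^\eps_-}\varphi^2\,d\nu\ :\ \varphi\in\cI,\ \|\varphi\|=1\Big\}.
\end{equation}
The choice $\varphi=1$ gives $\Lambda_\eps\le\kappa_\eps$. The first result concerns a fixed $\eps$.

\begin{theo}\label{th:qsd}
\emph{(i)} There is a unique quasi-stationary distribution $\pi_\eps$ with a density in $L^2(\mu)$. Under $\mathbb P_{\pi_\eps}$, the time $\tau$ is exponential with a parameter $\lambda_\eps>0$ and is independent of $Z_{\tau-}$.

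\emph{(ii)} Problem~\eqref{eq:Lambda} has a unique nonnegative minimizer $g_\eps$, and $g_\eps$ is even in $v$.
\end{theo}

To state the asymptotic results, we introduce
\[
M_\eps(r)=\sup_{y}\sigma\big(\Gamma^\eps\cap B(y,r)\big),\qquad K_\eps(\rho)=\int_0^\rho M_\eps(r)\,r^{2-d}\,dr,
\]
and the following hypotheses.
\begin{itemize}
\item[(H1)] $\sigma(\Gamma^\eps)\to0$, and $\gamma_\eps\le\gamma_0$ for some constant $\gamma_0$.
\item[(H2)] $\displaystyle\lim_{a\to0}\limsup_{\eps\to0}\ \sigma\big(\Gamma^\eps\cap\{\dist(\cdot,\cS)<a\}\big)/\sigma(\Gamma^\eps)=0$.
\item[(H3)] $\displaystyle\lim_{\rho\to0}\limsup_{\eps\to0}\ K_\eps(\rho)/\gamma_\eps=0$.
\end{itemize}
Hypothesis (H2) says that the windows do not concentrate at edges or corners. Hypothesis (H3) is a uniform Kato condition on the function $\gamma_\eps^{-1}\mathbf 1_{\Gamma^\eps}$ on the wall. Covering $\partial\Omega$ by balls of radius $\rho/2$ shows that it implies $\kappa_\eps=O(\gamma_\eps)$. In the usual geometries it reads as follows.
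\begin{itemize}
\item If $d=2$, then $K_\eps(\rho)\le\rho\,\sigma(\Gamma^\eps)$. So (H3) is \emph{equivalent} to $\sigma(\Gamma^\eps)=O(\gamma_\eps)$, for any number and arrangement of windows.
\item The same equivalence holds in any dimension if $M_\eps(r)\le C\sigma(\Gamma^\eps)r^{d-2}$. This covers slits. It also covers systems of $N$ planar particles, stopped when one of them reaches a window.
\item For a fixed number of pores of radius $\eps$, (H3) holds if $\gamma_\eps\gg\eps^2\log(1/\eps)$ when $d=3$, and if $\gamma_\eps\gg\eps^2$ when $d\ge4$.
\end{itemize}

The next two theorems are the main results of this work.

\begin{theo}\label{th:rate}
Assume \emph{(H1)--(H3)}. Then, as $\eps\to0$,
\[
\frac1{\E_{\pi_\eps}[\tau]}=\lambda_\eps=(1+o(1))\,\Lambda_\eps,\qquad \Big\|\frac{d\pi_\eps}{d\mu}-\frac{g_\eps}{\int g_\eps\,d\mu}\Big\|\to0 .
\]
Moreover, $\liminf\Lambda_\eps/\kappa_\eps>0$.
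\end{theo}

\begin{theo}\label{th:exit}
Assume \emph{(H1)--(H3)}. The total variation distance between the law of $Z_{\tau-}$ under $\mathbb P_{\pi_\eps}$ and the probability measure
\[
\frac{\mathbf 1_{\Gamma^\eps_+}\,g_\eps\,d\nu}{\int_{\Gamma^\eps_+}g_\eps\,d\nu}
\]
tends to $0$ as $\eps\to0$.
\end{theo}

\subsubsection*{Heuristic discussion}
At low friction the billiard motion is fast, so slowly varying observables should be first integrals. The thermostat acts on them through $\gamma\cE$, and the windows remove them at a rate given by the flux. This suggests~\eqref{eq:Lambda}.

There are two obstacles to a proof. First, the windows shrink to a null set at the same time as the friction vanishes. The ergodic theorem says nothing about visits to such a set. Second, the energy identity for the principal eigenfunction contains only one half of the flux term, see~\eqref{eq:energy} below. In view of Theorem~\ref{th:rate}, the other half is carried by the velocity gradient, so the eigenfunction is not close to $g_\eps$ in the energy norm.

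We therefore work with a weak formulation, and the main task is to identify the values of the solution on the windows. To do so, we let the trajectories issued from $\Gamma^\eps$ fly for a short fixed time. Above each position, their velocities form a bi-Lipschitz copy of a subset of $\R\times\Gamma^\eps$. Under (H3), the velocity gradient alone controls averages over such a set.

\subsubsection*{Range of validity of transition state theory}
A kinetic Monte Carlo description treats the exit time from thermal equilibrium as an exponential variable. The next result says when this is correct.

\begin{cor}\label{cor:tst}
Under \emph{(H1)--(H3)}, the following are equivalent:
\begin{enumerate}
\item[(a)] $\gamma_\eps/\kappa_\eps\to\infty$;
\item[(b)] $\lambda_\eps/\kappa_\eps\to1$;
\item[(c)] $\pi_\eps\to\mu$ in total variation;
\item[(d)] under $\mathbb P_\mu$, $\lambda_\eps\tau$ converges in law to a standard exponential variable.
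\end{enumerate}
In this case, Theorem~\ref{th:exit} holds with $g_\eps$ replaced by $1$.
\end{cor}

For pores of radius $\eps$, the effusion law thus holds in every domain as soon as the bounded friction satisfies
\[
\gamma_\eps\gg\eps\quad(d=2),\qquad \gamma_\eps\gg\eps^2\log(1/\eps)\quad(d=3),\qquad \gamma_\eps\gg\eps^2\quad(d\ge4).
\]
The first threshold is sharp in every planar domain, by Corollary~\ref{cor:tst}. The other two cannot be lowered without a further assumption on $\Omega$.

\begin{prop}\label{prop:halfball}
Let $d\ge3$, $U=0$, $\Omega=\{|x|<1,\ x_d>0\}$ and $\Gamma^\eps=\{|x|\le\eps,\ x_d=0\}$. Then $\lambda_\eps/\kappa_\eps\to0$ if $d=3$ and $\gamma_\eps=o(\eps^2\log(1/\eps))$, or if $d\ge4$ and $\gamma_\eps=o(\eps^2)$.
\end{prop}

\subsubsection*{Explicit rates}
If~\eqref{eq:Lambda} is restricted to functions of $H$, it describes a diffusion in energy, killed at the microcanonical flux rate. This is the weak-collision master equation of the Rice--Ramsperger--Kassel--Marcus (RRKM) theory of unimolecular reactions, see~\cite{HTB}. By Theorem~\ref{th:rate}, the RRKM rate is always an asymptotic upper bound, and it is exact when $\cI$ contains only functions of $H$. To make this explicit for $U=0$, let $m_d=\int|v|\,d\mu$, and let $e_d(s)$ be the lowest eigenvalue of
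\[
-\Delta_v+v\cdot\nabla_v+s|v|\qquad\text{on }L^2(\R^d,e^{-|v|^2/2}dv).
\]

\begin{cor}\label{cor:explicit}
Let $U=0$ and assume \emph{(H1)--(H3)}. The exit laws below are taken under $\mathbb P_{\pi_\eps}$.
\begin{enumerate}
\item[(i)] Suppose that the unit speed billiard flow is ergodic, or that $\Omega$ is a polygon with an angle outside $\pi\mathbb Q$, or that $\Omega\subset\R^{2N}$ is the configuration space of $N\ge2$ identical, sufficiently small hard disks in a rectangle. Then $X_\tau$ is asymptotically uniform on $\Gamma^\eps$, and
\[
\lambda_\eps\sim\gamma_\eps\,e_d\Big(\frac{\kappa_\eps}{m_d\gamma_\eps}\Big).
\]
\item[(ii)] Let $\Omega$ be the unit disk and $\kappa_\eps/\gamma_\eps\to s\in(0,\infty)$. Then $X_\tau$ is asymptotically uniform on $\Gamma^\eps$, and $\lambda_\eps/\gamma_\eps$ has a limit which depends only on $s$. This limit is strictly smaller than the RRKM value $e_2(s/m_2)$.
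\item[(iii)] Let $\Omega$ be a rectangle. Let $\ell_i$ be the total length of the windows on the sides normal to the $i$th axis, and $s_i=\ell_i/(2\gamma_\eps|\Omega|)$. Then $\lambda_\eps\sim\gamma_\eps(e_1(s_1)+e_1(s_2))$. The particle exits through the sides normal to the $i$th axis with probability
\[
\frac{e_1(s_i)}{e_1(s_1)+e_1(s_2)}+o(1).
\]
\end{enumerate}
\end{cor}

The operator defining $e_d(s)$ is conjugate to $-\Delta+|v|^2/4-d/2+s|v|$. Hence $e_d(s)\sim m_ds$ as $s\to0$. By scaling, $e_d(s)\sim a_ds^{2/3}$ as $s\to\infty$, where $a_d$ is the lowest eigenvalue of $-\Delta+|v|$. As the fixed ratio $\kappa_\eps/\gamma_\eps$ is increased, the rate in (i) therefore crosses over from $\kappa_\eps$ to $a_d\gamma_\eps^{1/3}(\kappa_\eps/m_d)^{2/3}$. In (iii), the ratio of the two exit probabilities crosses over from $\ell_1/\ell_2$ to $(\ell_1/\ell_2)^{2/3}$.

\subsection{Bibliographic comments and perspectives}

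For Brownian particles, rigorous expansions of the mean exit time were obtained in~\cite{AKKL,CF}. The quasi-stationary approach of~\cite{LRS} has since been extended to general planar domains~\cite{CLNV}, to all dimensions~\cite{CLNSV}, and to slits and tubes~\cite{Car}. Its foundations in the presence of a drift are laid in~\cite{CDN}. All these works concern overdamped dynamics.

For the Langevin dynamics, the absorbed process and its quasi-stationary distribution are studied in~\cite{LRR1,LRR2} when the whole boundary absorbs. Specular reflection is treated in~\cite{BJ,Nier,CM}. We are not aware of a published rigorous asymptotic result for small windows in the kinetic setting. On the physics side, the drop of reaction rates at low friction goes back to Kramers~\cite{Kr,HTB}, and open billiards with weak noise are studied in~\cite{ALV}.

Several ideas used below come from elsewhere. The reduction to first integrals is the principle behind Freidlin--Wentzell averaging~\cite{FW}. The closest precedent for~\eqref{eq:Lambda} is the theorem of Berestycki, Hamel and Nadirashvili~\cite{BHN}. They show that the principal eigenvalue of an elliptic operator with a large incompressible drift converges to a Rayleigh quotient minimized over $H^1$ first integrals. There the killing is fixed, whereas here it concentrates on a null set and the diffusion is degenerate. Multipliers of the type used in Lemma~\ref{lem:compact} are classical in kinetic theory, see~\cite{CM}. Lemma~\ref{lem:semi} rests on Sinai's monotonicity property of semi-dispersing billiards, which Chernov and Sim\'anyi~\cite{CS} applied to normal vectors of invariant hypersurfaces. Related rigidity results concern flat surfaces~\cite{FM} and polynomial first integrals of hard ball gases~\cite{Sm}.

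Our proofs use compactness and give no rate of convergence. They do not cover unbounded frictions, nor the case $\gamma_\eps/\kappa_\eps\to0$. For pores in dimension $d\ge3$, they do not determine the rate at or below the thresholds stated above.

\subsection{Outline of the paper}
Section~\ref{sec:spectral} studies the killed process and proves Theorem~\ref{th:qsd}. Section~\ref{sec:time} contains the trace inequality and the proof of Theorem~\ref{th:rate}. Section~\ref{sec:point} proves Theorem~\ref{th:exit} and Corollary~\ref{cor:tst}, and Section~\ref{sec:explicit} proves Corollary~\ref{cor:explicit}. Appendix~\ref{app:process} constructs the process. Appendix~\ref{app:halfball} proves Proposition~\ref{prop:halfball}.

\section{Spectral analysis}\label{sec:spectral}

We drop the index $\eps$ when it is fixed. The generator of~\eqref{eq:sde} is
\[
\cL=\cT+\gamma(\Delta_v-v\cdot\nabla_v),\qquad \cT=v\cdot\nabla_x-\nabla U\cdot\nabla_v .
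\]
Let $Ju(x,v)=u(x,-v)$. For $\alpha>0$ and $z\in D\cup\Sigma_-$, set
\[
G_\alpha F(z)=\E_z\int_0^\tau e^{-\alpha t}F(Z_t)\,dt,\qquad P_\alpha\Psi(z)=\E_z\big[e^{-\alpha\tau}\Psi(Z_{\tau-})\big].
\]
A particle started on $\Gamma_-$ moves into $\Omega$, so $G_\alpha F$ does not vanish there in general.

\subsection{First properties of the resolvent}

We say that a function $w$ on $D$ \emph{has boundary values} if $w(\Phi_tz)$ converges as $t\to0^\mp$, for $\nu$-a.e.\ $z\in\Sigma_\pm$. First integrals have a representative with this property. Let
\[
\chi_\delta(x)=\min\big(1,(\dist(x,\partial\Omega)/\delta-1)_+\big).
\]

\begin{lem}\label{lem:green}
If $w$ is bounded and has boundary values, then
\[
\lim_{\delta\to0}\ -\int_D w\,v\cdot\nabla\chi_\delta\,d\mu=\int_{\Sigma_+}w\,d\nu-\int_{\Sigma_-}w\,d\nu .
\]
\end{lem}

\begin{proof}
Near a point of $\Sigma_\pm$ we use the coordinates $\Phi_tz$, $z\in\Sigma_\pm$, in which $d\mu=dt\,d\nu$. There $v\cdot\nabla\chi_\delta$ is the $t$-derivative of $\chi_\delta$, which moves monotonically between $0$ and $1$ within a time $O(\delta)$. Dominated convergence proves the formula when $w$ is supported in such a neighbourhood.

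After a partition of unity, there remains the region where $x$ is close to $\cS$, or $v$ is large or nearly tangent to the wall. Since $\Omega$ is Lipschitz, the measures $|\nabla\chi_\delta|dx$ are bounded and their limit points are dominated by $C\sigma$. The contribution of this region can thus be made arbitrarily small.
\end{proof}

\begin{lem}\label{lem:res}
Let $F\in L^2(\mu)$ and $u=G_\alpha F$. For all bounded $\varphi\in\cI$ and all bounded continuous $\Psi$,
\begin{align}
\alpha\|u\|^2+\gamma\cE(u)+\frac12\int_{\Gamma_-}u^2\,d\nu&=\langle F,u\rangle,\label{eq:energy}\\
\alpha\langle u,\varphi\rangle+\gamma\cE(u,\varphi)+\int_{\Gamma_-}u\varphi\,d\nu&=\langle F,\varphi\rangle,\label{eq:weak}\\
\int_{\Gamma_-}u\,J\Psi\,d\nu&=\langle JF,P_\alpha\Psi\rangle.\label{eq:dual}
\end{align}
Moreover, $\|G_\alpha\|\le1/\alpha$ and $G_\alpha^*=JG_\alpha J$.
\end{lem}

\begin{proof}
Assume first that $F,\widetilde F\in C_c^\infty(D)$, and consider the bounded function $w=G_\alpha\widetilde F+P_\alpha\Psi$. From a compact subset of $D$, the wall is reached before time $h$ with probability $o(h)$, uniformly. The Markov property gives
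\[
w=h\widetilde F+(1-\alpha h)e^{h\cL}w+o(h)
\]
locally uniformly, where $e^{h\cL}$ is the semigroup without walls and $w$ is extended by zero. Hence $(\alpha-\cL)w=\widetilde F$ in the sense of distributions on $D$.

By Lemma~\ref{lem:process} and dominated convergence, $w$ is continuous on $D\cup\Sigma_-$. It is then smooth in $D$, by H\"ormander's theorem. A trajectory started close to $(y,v)\in\Sigma_+$ hits the wall almost at once, close to $(y,v)$. So, if $y\notin\partial\Gamma$, the limit of $w$ at $(y,v)$ is $\Psi(y,v)$ for $y\in\Gamma$ and $w(y,\cR_yv)$ for $y\notin\Gamma$. The same statements hold for $u$, with $\Psi=0$.

Let $\zeta=\zeta_0(H/b)$, where $\zeta_0$ is a cutoff equal to $1$ near $0$. Then $\cT\zeta=0$, and $\nabla_v\zeta\to0$ uniformly as $b\to\infty$. Multiplying the equation for $w$ by $w\chi_\delta\zeta^2$ and integrating by parts bounds $\int\chi_\delta\zeta^2|\nabla_vw|^2d\mu$ uniformly in $b$ and $\delta$. Thus $\cE(w)$ and $\cE(u)$ are finite.

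Now multiply $(\alpha-\cL)u=F$ by $u\chi_\delta\zeta$ or by $\varphi\chi_\delta\zeta$, and let $b\to\infty$, then $\delta\to0$. We use $\cT\varphi=0$ and apply Lemma~\ref{lem:green} to $u^2$ or $u\varphi$. The boundary terms cancel outside $\Gamma$ by reflection symmetry, and $u=0$ on $\Gamma_+$. This gives~\eqref{eq:energy} and~\eqref{eq:weak}. Since $J\cL J$ is the formal adjoint of $\cL$, the same computation with $u\,Jw$ gives
\[
\langle F,Jw\rangle-\langle u,J\widetilde F\rangle=\int_{\Gamma_-}u\,J\Psi\,d\nu .
\]
The choice $\widetilde F=0$ yields~\eqref{eq:dual}. The choice $\Psi=0$ yields $G_\alpha^*=JG_\alpha J$.

By~\eqref{eq:energy}, $\|u\|\le\|F\|/\alpha$, and the map $F\mapsto(u,\nabla_vu,u|_{\Gamma_-})$ is bounded for the $L^2$ norms. As $G_\alpha$ is a positive kernel, a monotone class argument extends all the identities to Borel functions $F\in L^2(\mu)$.
\end{proof}

Taking $F=\Psi=1$ in~\eqref{eq:dual}, we obtain
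\begin{equation}\label{eq:hit}
0<\E_\mu[e^{-\tau}]\le\kappa .
\end{equation}

\subsection{Compactness, uniformly in the friction and the windows}

\begin{lem}\label{lem:compact}
Fix $A>0$. Consider the functions $u$ with $\|u\|^2+\cE(u)\le A$ which either belong to $\cI$, or are of the form $u=G_\alpha F$ with $\|F-\alpha u\|\le A$, for some $\alpha>0$, $\gamma\le\gamma_0$ and $\Gamma$. They form a relatively compact subset of $L^2(\mu)$.
\end{lem}

\begin{proof}
By density, after increasing $A$, we may assume that $F\in C_c^\infty(D)$ in the second case. In the first case we may assume by truncation that $u$ is bounded, and we use the argument below with $\gamma=0$ and $\Gamma=\emptyset$. In both cases $\|\cL u\|\le A$, and $\int_{\Gamma_-}u^2d\nu\le C$ by~\eqref{eq:energy}.

For $\chi\in C_c^\infty(D)$, the function $\chi u$ is bounded in $L^2_xH^1_v$, and $v\cdot\nabla_x(\chi u)$ is bounded in $L^2_xH^{-1}_v$. These two bounds imply a bound in $H^{1/3}(\R^{2d})$, by~\cite{Bou}. Large velocities are controlled by the Gaussian inequality $\int|v|^2u^2d\mu\le2d\|u\|^2+4\cE(u)$. It remains to exclude concentration at the wall for $|v|\le b$, with $b$ fixed.

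Let $\zeta(v)\ge0$ be a radial cutoff equal to $1$ for $|v|\le b$, and let $Y$ be a $C^1$ vector field on $\overline\Omega$. Multiply $\cT u=\cL u-\gamma(\Delta_v-v\cdot\nabla_v)u$ by $2\chi_\delta\zeta\,(Y\cdot v)u$, integrate by parts and use Lemma~\ref{lem:green}. Since $Y\cdot(v-\cR_yv)=2(Y\cdot n)(v\cdot n)$, we get
\begin{equation}\label{eq:mult}
\Big|\int_D\zeta u^2\,v\cdot(DY)v\,d\mu-2\int_{\Sigma_+\setminus\Gamma_+}\zeta u^2\,(Y\cdot n)(v\cdot n)\,d\nu\Big|\le C\|Y\|_\infty .
\end{equation}
A Lipschitz domain has a smooth vector field with $Y\cdot n\ge1$ almost everywhere. This choice shows that $\int_{\Sigma_+\setminus\Gamma_+}\zeta u^2(v\cdot n)\,d\nu\le C$. Therefore the first integral in~\eqref{eq:mult} is at most $C\|Y\|_\infty$ for \emph{every} $Y$.

We apply this to $Y=\nabla\sqrt{\delta^2+h_i^2}$. This field is bounded uniformly in $\delta$, and
\[
DY=\delta^2(\delta^2+h_i^2)^{-3/2}\,\nabla h_i\otimes\nabla h_i+O(1).
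\]
It follows that
\[
\int_{|h_i|<\delta,\ |v|\le b}(v\cdot\nabla h_i)^2u^2\,d\mu\le C\delta .
\]
For small $\delta$, $|\nabla h_i|$ is bounded below on $\overline\Omega\cap\{|h_i|<\delta\}$. By the one-dimensional Sobolev inequality in the velocity direction $\nabla h_i$, the integral of $u^2$ over the part of this region where $|v\cdot\nabla h_i|\le a$ is at most $Ca$. Altogether,
\[
\int_{|h_i|<\delta,\ |v|\le b}u^2\,d\mu\le C(\delta a^{-2}+a).
\]
We take $a=\delta^{1/3}$. The sets $\{|h_i|<\delta\}$ cover a neighbourhood of the wall, which concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:qsd}}

We use the Krein--Rutman--de Pagter theorem~\cite[Section~4.2]{MN} in the following form. Suppose that a compact operator on $L^2(\mu)$ is positivity improving, that is, it maps nonzero nonnegative functions to a.e.\ positive ones. Then its spectral radius is a positive simple eigenvalue with a positive eigenfunction, and no other eigenvalue has a nonnegative eigenfunction.

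\begin{proof}[Proof of item (i)]
The operator $G_\alpha$ is compact by Lemmas~\ref{lem:res} and~\ref{lem:compact}. The Langevin process absorbed at the boundary of a smooth connected subdomain of $\Omega$ has a positive transition density~\cite{LRR1}. Exhausting $\Omega$ by such subdomains, we see that $G_\alpha$ is positivity improving. Write the spectral radius of $G_1$ as $(1+\lambda)^{-1}$, with $\lambda\ge0$, and let $f>0$ be the normalized eigenfunction. We define $f$ on $\Gamma_-$ by $f=(1+\lambda)G_1f$. The resolvent identity gives
\begin{equation}\label{eq:eig}
f=(\alpha+\lambda)G_\alpha f\qquad\text{a.e. on $D$ and on $\Gamma_-$, for all }\alpha>0 .
\end{equation}

Let $d\pi=Jf\,d\mu/\int f\,d\mu$. Since $G_\alpha^*=JG_\alpha J$, we have $\int G_\alpha F\,d\pi=(\alpha+\lambda)^{-1}\int F\,d\pi$. Inverting the Laplace transform, $\mathbb P_\pi[Z_t\in\cdot\,,\ t<\tau]=e^{-\lambda t}\pi$. So $\pi$ is quasi-stationary, and $\lambda>0$ by~\eqref{eq:hit}. The density of any quasi-stationary distribution, if it lies in $L^2(\mu)$, is a nonnegative eigenfunction of $JG_1J$. This proves uniqueness. Finally, \eqref{eq:dual} with $F=f$ gives
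\begin{equation}\label{eq:exitlaw}
\E_\pi\big[e^{-\alpha\tau}\Psi(Z_{\tau-})\big]=\frac{\lambda}{\alpha+\lambda}\cdot\frac{\int_{\Gamma_+}\Psi\,Jf\,d\nu}{\lambda\int f\,d\mu}.
\end{equation}
Thus $Z_{\tau-}$ is independent of $\tau$, and its law is proportional to $\mathbf 1_{\Gamma_+}Jf\,d\nu$.
\end{proof}

We now introduce the two operators that will be compared. Let
\[
\theta_\eps=\gamma_\eps/\kappa_\eps,\qquad \bnu=\kappa_\eps^{-1}\mathbf 1_{\Gamma^\eps_-}\nu,\qquad R_\eps=\kappa_\eps G_{\kappa_\eps}.
\]
The measure $\bnu$ is a probability measure. By~\eqref{eq:weak}, $u=R_\eps F$ satisfies
\begin{equation}\label{eq:common}
\langle u,\varphi\rangle+\theta_\eps\,\cE(u,\varphi)+\int u\varphi\,d\bnu=\langle F,\varphi\rangle
\end{equation}
for all bounded $\varphi\in\cI$.

If first integrals converge in $L^2(\mu)$, a subsequence converges $\nu$-a.e. Hence the left-hand side of~\eqref{eq:common} is a Hilbert scalar product on $\cI\cap L^2(\bnu)$. Let $\widehat R_\eps F$ be the unique $u$ in this space which satisfies~\eqref{eq:common} for all $\varphi$ in this space. The operator $\widehat R_\eps$ is self-adjoint and nonnegative on $L^2(\mu)$, and it is compact by Lemma~\ref{lem:compact}. Its largest eigenvalue is $(1+\Lambda_\eps/\kappa_\eps)^{-1}\ge1/2$, and the corresponding normalized eigenfunctions are the minimizers of~\eqref{eq:Lambda}. It commutes with $J$, by reversibility of $\Phi_t$ and reflection symmetry of the boundary values. Testing with $u_-$ and $(u-1)_+$ shows that $0\le\widehat R_\eps F\le1$ when $0\le F\le1$.

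For both $u=R_\eps F$ and $u=\widehat R_\eps F$ we have
\begin{equation}\label{eq:apriori}
\|u\|^2+\theta_\eps\,\cE(u)+\frac12\int u^2\,d\bnu\le\|F\|^2 .
\end{equation}
We also record that a function with $\nabla_v\varphi=0$ and $\cT\varphi=0$ is constant, because $\Omega$ is connected.

Item (ii) of Theorem~\ref{th:qsd} follows from the next lemma, applied to a constant sequence.

\begin{lem}\label{lem:simple}
Let $R_*$ be a norm limit of operators $\widehat R_\eps$, along a sequence on which $\theta_\eps$ is bounded below by a positive constant. Then $\|R_*\|$ is a simple eigenvalue of $R_*$, with a positive eigenfunction.
\end{lem}

\begin{proof}
We show that $R_*$ is positivity improving. Let $0\le F\le1$ with $F\neq0$, and set $u_\eps=\widehat R_\eps F$ and $u=R_*F\in\cI$. The Cauchy--Schwarz inequality in~\eqref{eq:common}, with $\varphi=1$, gives $\langle F,1\rangle^2\le2\langle F,u_\eps\rangle$. So $u\ne0$.

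For $c>0$, testing~\eqref{eq:common} with $\varphi=1/(u_\eps+c)$ gives $\theta_\eps\cE(\log(u_\eps+c))\le2$. By lower semicontinuity, $\cE(\log(u+c))$ is bounded uniformly in $c$. As $c\to0$, the first integrals
\[
\frac{\log(1+u/c)}{\log(1+1/c)}
\]
converge boundedly to $\mathbf 1_{\{u>0\}}$, and their energies $\cE$ tend to $0$. Hence $\mathbf 1_{\{u>0\}}$ is constant, and $u>0$ a.e.
\end{proof}

\section{Mean first exit time}\label{sec:time}

In this section and the next, we assume (H1)--(H3). In particular, $\liminf\theta_\eps>0$.

\subsection{A trace inequality on the windows}

Fix $a\in(0,1)$ and let
\[
\Sigma^a=\{(y,v)\in\Sigma_-:\ \dist(y,\cS)\ge a,\ |v|\le1/a,\ v\cdot n(y)\le-a\}.
\]
By (H2),
\begin{equation}\label{eq:good}
\lim_{a\to0}\liminf_{\eps\to0}\ \bnu(\Sigma^a)=1 .
\end{equation}
Write $\eta=\sqrt{2\gamma}B$ for the noise. A \emph{free trajectory} is a solution of~\eqref{eq:sde} that ignores the wall. We call a time interval \emph{quiet} if the oscillation of $\eta$ on it is at most $a/8$. We choose $T=T(a)\le1/2$ so small that the following hold for all $\gamma\in[0,\gamma_0]$.
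\begin{itemize}
\item[(T1)] The interval $[0,2T]$ is quiet with probability at least $1-a$.
\item[(T2)] On a quiet interval of length at most $2T$, if a free trajectory has speed at most $1/a$ at some time, then its velocity varies by at most $a/4$.
\item[(T3)] If $y,y'\in\partial\Omega$, $\dist(y,\cS)\ge a$ and $|y-y'|\le8T/a$, then $|(y'-y)\cdot n(y)|\le\frac{a^2}8|y'-y|$.
\item[(T4)] Let $\xi_x(t,v)$ be the position at time $-t$ of the free trajectory which is at $(x,v)$ at time $0$. Then $\|\partial_v\xi_x(t,v)+t\,\mathrm{Id}\|\le t/2$ for $0\le t\le2T$.
\end{itemize}
Condition (T4) can be met for all noise paths at once, since the linearized equation has bounded coefficients.

A trajectory started from $(y,v)\in\Sigma^a$ satisfies $(X_s-y)\cdot n(y)\le-3as/4$ and $|X_s-y|\le2s/a$, as long as $s\le2T$ and $[0,s]$ is quiet. By (T3), it does not return to the wall during this time. For $z\in\Sigma^a$ we set
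\[
A_\gamma w(z)=\frac1T\int_T^{2T}\E_z\big[w(Z_t)\,\mathbf 1_{\{[0,t]\text{ is quiet}\}}\big]\,dt .
\]
Note that $A_0\varphi=\varphi$ for every first integral $\varphi$.

\begin{prop}\label{prop:trace}
There is a constant $C_a$, independent of $\eps$, such that for all $\gamma\in[0,\gamma_0]$, $\rho\in(0,1]$ and $w\in L^2(\mu)$ with $\cE(w)<\infty$,
\[
\int_{\Sigma^a}A_\gamma|w|\,d\bnu\le C_a\Big(\frac{K_\eps(\rho)}{\gamma_\eps}\Big)^{1/2}\big(\theta_\eps\,\cE(w)\big)^{1/2}+C_a\,\rho^{-d/2}\|w\| .
\]
\end{prop}

\begin{proof}
We may assume that $w\ge0$.

\emph{Step 1: change of variables.} The increments of the noise are stationary. We may therefore take a two-sided noise path, start the trajectory at time $-t$, and observe it at time $0$. Fix the noise path. Let $W\subset D$ be the compact set of the states at time $0$ of trajectories started from $\Gamma^\eps_-\cap\Sigma^a$ at some time $-t$, with $t\in[T,2T]$ and $[-t,0]$ quiet.

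A point of $W$ determines its starting time and state, as the last contact of its backward trajectory with the wall. The map from the starting data to $W$ has Jacobian $e^{-d\gamma t}|v\cdot n|$, see Appendix~\ref{app:process}. Hence
\begin{equation}\label{eq:W}
\int_{\Sigma^a}A_\gamma w\,d\bnu\le\frac C{\kappa_\eps}\,\E\int_\Omega\int_{W_x}w(x,v)\,dv\,dx,
\end{equation}
where $W_x=\{v:(x,v)\in W\}\subset B(0,2/a)$.

\emph{Step 2: geometry of $W_x$.} Let $v,v'\in W_x$, with starting times $-t,-t'$ and starting positions $y,y'\in\Gamma^\eps$. Then
\begin{equation}\label{eq:two}
y'-y=\big[\xi_x(t',v')-\xi_x(t',v)\big]-(t'-t)\,\overline v,
\end{equation}
where $\overline v$ is the mean velocity of the first free trajectory between the times $-t$ and $-t'$. By (T2), $|\overline v\cdot n(y)|\ge3a/4$ and $|\overline v|\le2/a$. By (T4), the norm of the bracket lies between $\frac T2|v-v'|$ and $3T|v-v'|$.

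Both $y$ and $y'$ are within $4T/a$ of $x$, so (T3) applies. Taking the scalar product of~\eqref{eq:two} with $n(y)$, we find
\[
\frac{3a}4|t-t'|\le3T|v-v'|+\frac{a^2}8\Big(3T|v-v'|+\frac2a|t-t'|\Big).
\]
Thus $|t-t'|\le C|v-v'|$. Together with~\eqref{eq:two}, this shows that $v\mapsto(t,y)$ is a bi-Lipschitz map from $W_x$ onto a subset of $[T,2T]\times\Gamma^\eps$, with constants depending only on $a$ and $T$. A covering argument gives $M_\eps(Cr)\le C'M_\eps(r)$. Comparing $d$-dimensional Hausdorff measures, we obtain
\begin{equation}\label{eq:frostman}
|W_x|\le C\kappa_\eps,\qquad |W_x\cap B(v,r)|\le C\,r\,M_\eps(r)\quad\text{for all $v$ and $r$}.
\end{equation}

\emph{Step 3: an estimate in velocity space.} In this step, norms and scalar products are those of $L^2(\R^d,dv)$. Let $m=\mathbf 1_{W_x}$. Covering $\R^d$ by balls of radius $r$, we get from~\eqref{eq:frostman} that $e^{r^2\Delta}m\le Cr^{1-d}M_\eps(r)$. Moreover,
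\[
\frac{(1-e^{-\rho^2|k|^2})^2}{|k|^2}\le\int_0^{\rho}2r\,e^{-r^2|k|^2}dr .
\]
By Plancherel's formula, every $\psi\in H^1(\R^d)$ therefore satisfies
\[
\big|\big(\psi,\,m-e^{\rho^2\Delta}m\big)\big|^2\le\|\nabla\psi\|_2^2\int_0^\rho2r\,\big(m,e^{r^2\Delta}m\big)\,dr\le C\kappa_\eps K_\eps(\rho)\,\|\nabla\psi\|_2^2 .
\]
Since $\|e^{\rho^2\Delta}m\|_2\le C\rho^{-d/2}\kappa_\eps$, it follows that
\[
\Big|\int_{W_x}\psi\,dv\Big|\le C\big(\kappa_\eps K_\eps(\rho)\big)^{1/2}\|\nabla\psi\|_2+C\rho^{-d/2}\kappa_\eps\|\psi\|_2 .
\]

Let $B_a=B(0,3/a)$, and let $\overline w$ be the mean of $w(x,\cdot)$ on $B_a$. We take $\psi=\zeta\,(w(x,\cdot)-\overline w)$, where $\zeta\in C_c^\infty(B_a)$ equals $1$ on $B(0,2/a)$. The Poincar\'e inequality on $B_a$ gives
\[
\int_{W_x}w\,dv\le C\big(\kappa_\eps K_\eps(\rho)\big)^{1/2}\|\nabla_vw(x,\cdot)\|_{L^2(B_a)}+C\rho^{-d/2}\kappa_\eps\|w(x,\cdot)\|_{L^2(B_a)} .
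\]
We insert this in~\eqref{eq:W} and use $1/\kappa_\eps=\theta_\eps/\gamma_\eps$.
\end{proof}

Letting $\eps\to0$ and then $\rho\to0$, we deduce from (H3) that, for any choice of frictions $\gamma\in[0,\gamma_0]$,
\begin{equation}\label{eq:tracezero}
\|w_\eps\|\to0\ \text{ and }\ \sup_\eps\theta_\eps\,\cE(w_\eps)<\infty\quad\Longrightarrow\quad\int_{\Sigma^a}A_\gamma|w_\eps|\,d\bnu\to0 .
\end{equation}

\subsection{Convergence of the resolvents}

The next lemma turns convergence in the bulk into convergence on the windows.

\begin{lem}\label{lem:traces}
Consider a sequence $\eps\to0$ along which $\theta_\eps\to\theta_*\in(0,\infty]$. Suppose that $u_\eps\to u$ in $L^2(\mu)$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $u_\eps\in\cI$ and $\theta_\eps\cE(u_\eps)$ is bounded;
\item[(ii)] $u_\eps=R_\eps F$ for a fixed bounded function $F$.
\end{enumerate}
Then $u\in\cI$, and $u$ is constant if $\theta_*=\infty$. Moreover,
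\begin{equation}\label{eq:traceconv}
\int\min(1,|u_\eps-u|)\,d\bnu\to0 .
\end{equation}
\end{lem}

\begin{proof}
In both cases $\theta_\eps\cE(u_\eps)$ is bounded, by~\eqref{eq:apriori}. So $\cE(u)<\infty$, and $\cE(u)=0$ if $\theta_*=\infty$. It follows that $\theta_\eps\cE(u_\eps-u)$ is bounded, and~\eqref{eq:tracezero} applies to $w_\eps=u_\eps-u$.

In case (i), $u$ is a first integral, hence constant if $\theta_*=\infty$. Since $A_0|w_\eps|=|w_\eps|$, the claim follows from~\eqref{eq:tracezero} and~\eqref{eq:good}. We turn to case (ii).

\emph{The limit is a first integral.} Suppose first that $\theta_*=\infty$. Then
\[
\cT u_\eps=\kappa_\eps(u_\eps-F)-\gamma_\eps(\Delta_v-v\cdot\nabla_v)u_\eps\to0
\]
in the sense of distributions, so $u$ is constant.

Suppose now that $\theta_*<\infty$, so that $\gamma_\eps\to0$. For $\psi\in C_c(D)$, Lemma~\ref{lem:process} and~\eqref{eq:hit} give
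\[
G_1\psi\to\int_0^\infty e^{-t}\,\psi\circ\Phi_t\,dt\quad\text{in }L^2(\mu).
\]
As $\|G_1\|\le1$, this extends to all $\psi\in L^2(\mu)$. The resolvent identity reads $u_\eps=\kappa_\eps G_1F+(1-\kappa_\eps)G_1u_\eps$. In the limit, $u=\int_0^\infty e^{-t}u\circ\Phi_t\,dt$. Taking the scalar product with $u$, we get $\int_0^\infty e^{-t}\|u\circ\Phi_t-u\|^2dt=0$. Hence $u\in\cI$.

\emph{Convergence on the windows.} We may assume that $|F|\le1$, so that $|u_\eps|\le1$ and $|u|\le1$. A trajectory started in $\Sigma^a$ is not killed during a quiet interval $[0,t]$ with $t\le2T$. The Markov property and (T1) give $|u_\eps-A_{\gamma_\eps}u_\eps|\le a+2\kappa_\eps$ on $\Sigma^a$. Therefore
\begin{equation}\label{eq:split}
|u_\eps-u|\le a+2\kappa_\eps+A_{\gamma_\eps}|u_\eps-u|+|A_{\gamma_\eps}u-u|\qquad\text{on }\Sigma^a .
\end{equation}
The integral of the third term tends to $0$ by~\eqref{eq:tracezero}. If $\theta_*=\infty$, the last term is at most $a$, because $u$ is constant.

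If $\theta_*<\infty$, we use $u=A_0u$ and write, for $\psi\in C_c^\infty(D)$,
\[
|A_{\gamma_\eps}u-u|\le A_{\gamma_\eps}|u-\psi|+A_0|u-\psi|+|A_{\gamma_\eps}\psi-A_0\psi| .
\]
The last term tends to $0$ uniformly on $\Sigma^a$, since $\gamma_\eps\to0$. Fix $\rho$ such that $K_\eps(\rho)\le\gamma_\eps$ for small $\eps$. By Proposition~\ref{prop:trace}, the integrals of the first two terms are at most $C(\cE(u-\psi)^{1/2}+\|u-\psi\|)$, with $C$ independent of $\eps$ and $\psi$. This can be made arbitrarily small. Indeed $C_c^\infty(D)$ is dense for this norm, since cutoffs in $x$ commute with $\nabla_v$.

In all cases, $\limsup\int_{\Sigma^a}|u_\eps-u|\,d\bnu\le2a$. We conclude with~\eqref{eq:good}.
\end{proof}

\begin{prop}\label{prop:resolvent}
We have $\|R_\eps-\widehat R_\eps\|\to0$ in operator norm on $L^2(\mu)$. Moreover, every sequence $\eps\to0$ has a subsequence along which $\widehat R_\eps$ converges in operator norm.
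\end{prop}

\begin{proof}
By~\eqref{eq:apriori} and Lemma~\ref{lem:compact}, for small $\eps$ all the operators $R_\eps$ and $\widehat R_\eps$ map the unit ball into one fixed compact set.

Let $F$ be bounded. Along a subsequence, $\theta_\eps\to\theta_*$, $u_\eps=R_\eps F\to u$ and $\widehat u_\eps=\widehat R_\eps F\to\widehat u$. The velocity gradients converge weakly. By Lemma~\ref{lem:traces}, $\varphi=u-\widehat u$ is a bounded element of $\cI$. Both $u_\eps$ and $\widehat u_\eps$ satisfy~\eqref{eq:common} with this test function, so
\[
\langle u_\eps-\widehat u_\eps,\varphi\rangle+\theta_\eps\,\cE(u_\eps-\widehat u_\eps,\varphi)+\int(u_\eps-\widehat u_\eps)\varphi\,d\bnu=0 .
\]
The first term tends to $\|\varphi\|^2$. The second tends to $\theta_*\cE(\varphi)$ if $\theta_*<\infty$. It vanishes if $\theta_*=\infty$, since $\varphi$ is then constant. The third equals $\int\varphi^2d\bnu+o(1)$, by~\eqref{eq:traceconv} and uniform boundedness. Hence $\varphi=0$.

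By density, $S_\eps=R_\eps-\widehat R_\eps$ tends to $0$ strongly, and so does $S_\eps^*=JS_\eps J$. Strong convergence is uniform on compact sets. Therefore $\|S_\eps\|^2=\|S_\eps^*S_\eps\|\to0$.

For the last claim, take a subsequence along which $\widehat R_\eps$ converges to some $R_*$ in the weak operator topology. The convergence is strong, by compactness. Applying the preceding argument to the self-adjoint operators $\widehat R_\eps-R_*$ shows that it holds in norm.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rate}}\label{sec:proofrate}

It suffices to prove the claims along a subsequence of any given sequence. By Proposition~\ref{prop:resolvent}, we may assume that $\theta_\eps\to\theta_*$, and that $R_\eps$ and $\widehat R_\eps$ converge in norm to the same compact self-adjoint operator $R_*$. Write $\|R_*\|=(1+\ell)^{-1}$. Then $\Lambda_\eps/\kappa_\eps\to\ell\in[0,1]$. By Lemma~\ref{lem:simple}, $\|R_*\|$ is a simple isolated eigenvalue, with a positive normalized eigenfunction $g_*$.

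By~\eqref{eq:eig}, the spectral radius of $R_\eps$ is $(1+\lambda_\eps/\kappa_\eps)^{-1}$. It is at most $\|R_\eps\|$, which tends to $\|R_*\|$. On the other hand, the Riesz projection of $R_\eps$ for any small circle around $\|R_*\|$ converges to a nonzero projection. So $R_\eps$ has spectrum inside this circle for small $\eps$. Thus $\lambda_\eps/\kappa_\eps\to\ell$.

Let $f_\eps$ be the eigenfunction in~\eqref{eq:eig}. Both $(R_*-\|R_*\|)f_\eps$ and $(R_*-\|R_*\|)g_\eps$ tend to $0$. Since $f_\eps$ and $g_\eps$ are nonnegative and normalized,
\begin{equation}\label{eq:eigconv}
f_\eps\to g_*,\qquad g_\eps\to g_*\qquad\text{in }L^2(\mu).
\end{equation}
As $Jg_\eps=g_\eps$, this proves the statement on $\pi_\eps$.

It remains to show that $\ell>0$. If $\ell=0$, then $\theta_\eps\cE(g_\eps)+\int g_\eps^2\,d\bnu\to0$. The first term forces $g_*=1$. Lemma~\ref{lem:traces}(i) then gives $\int\min(1,|g_\eps-1|)\,d\bnu\to0$, which contradicts the vanishing of the second term. Hence $\ell>0$ and $\lambda_\eps/\Lambda_\eps\to1$.\qed

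\section{Law of the first exit point}\label{sec:point}

We keep working along subsequences as in Section~\ref{sec:proofrate}. Testing the equation for $g_\eps$ with $\varphi=1$ gives
\begin{equation}\label{eq:mass}
\int g_\eps\,d\bnu=\frac{\Lambda_\eps}{\kappa_\eps}\int g_\eps\,d\mu\to\ell\int g_*\,d\mu>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:exit}]
By~\eqref{eq:apriori}, the maps $F\mapsto R_\eps F|_{\Gamma^\eps_-}$ and $F\mapsto\widehat R_\eps F|_{\Gamma^\eps_-}$ have norm at most $\sqrt2$ from $L^2(\mu)$ to $L^2(\bnu)$. For bounded $F$, both $R_\eps F$ and $\widehat R_\eps F$ converge to $R_*F$ and are uniformly bounded. Lemma~\ref{lem:traces} then gives $\|R_\eps F-\widehat R_\eps F\|_{L^1(\bnu)}\to0$. With~\eqref{eq:eigconv}, we obtain
\[
\limsup_{\eps\to0}\|R_\eps f_\eps-\widehat R_\eps g_\eps\|_{L^1(\bnu)}\le2\sqrt2\,\|g_*-F\| ,
\]
and the right-hand side can be made arbitrarily small.

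On $\Gamma^\eps_-$ we have $f_\eps=(1+\lambda_\eps/\kappa_\eps)R_\eps f_\eps$ and $g_\eps=(1+\Lambda_\eps/\kappa_\eps)\widehat R_\eps g_\eps$. Both prefactors tend to $1+\ell$. Therefore
\[
\|f_\eps-g_\eps\|_{L^1(\bnu)}\to0 .
\]
By~\eqref{eq:exitlaw}, the law of $Z_{\tau-}$ is the image under $v\mapsto-v$ of the normalized measure $f_\eps\bnu$. The theorem follows from~\eqref{eq:mass} and $Jg_\eps=g_\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tst}]
Let (e) be the statement that every subsequential limit $g_*$ equals $1$. Then (c) is equivalent to (e), by~\eqref{eq:eigconv}. Also (a) implies (e), by Lemma~\ref{lem:traces}.

Assume (e). Lemma~\ref{lem:traces} and the bound $\int g_\eps^2d\bnu\le1$ give $\|g_\eps-1\|_{L^1(\bnu)}\to0$. This proves the last assertion of the corollary. By~\eqref{eq:mass} it also gives $\ell=1$, which is (b).

We next show that (b) implies (a). For $s\in(0,1)$,
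\[
\int e^{s|v|^2/2}\,d\bnu=(1-s)^{-(d+1)/2},\qquad\int e^{s|v|^2/2}\,d\mu=(1-s)^{-d/2}.
\]
The potential is bounded, and the law of $|v|$ under $\bnu$ does not depend on $\eps$. So we can choose $s$ close to $1$, and then $b$ large, such that $\varphi=\min(e^{sH},b)\in\cI$ satisfies $\int\varphi\,d\bnu-\int\varphi\,d\mu\ge1$ for all $\eps$. For $t>0$, the test function $1-t(\varphi-\int\varphi\,d\mu)$ has norm at least $1$ and gives
\[
\Lambda_\eps/\kappa_\eps\le1-2t+Ct^2(1+\theta_\eps).
\]
Optimizing in $t$, we get $\Lambda_\eps/\kappa_\eps\le1-c/(1+\theta_\eps)$ with $c>0$. With Theorem~\ref{th:rate}, this shows that (b) implies (a).

Finally, (c) implies (d) by Theorem~\ref{th:qsd}. If (d) holds, then
\[
\langle1,R_\eps1\rangle=1-\E_\mu[e^{-\kappa_\eps\tau}]\to\frac1{1+\ell}.
\]
So $\langle1,R_*1\rangle=\|R_*\|$, and $g_*=1$ by simplicity of this eigenvalue. This is (e).
\end{proof}

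\section{Computation of the first integrals}\label{sec:explicit}

In this section $U=0$. We call $\Omega$ \emph{semi-dispersing} if $w\cdot Dn(y)w\le0$ for all $y\in\partial\Omega\setminus\cS$ and all tangent vectors $w$. Polyhedra and configuration spaces of hard disks in a rectangle are of this type. Let $\mathcal G$ be the closed subgroup of $O(d)$ generated by the reflections $\cR_y$, $y\in\partial\Omega\setminus\cS$.

\begin{lem}\label{lem:semi}
If $\Omega$ is semi-dispersing, then $\cI$ consists of the $\mathcal G$-invariant functions $\varphi(v)$ with $\|\varphi\|^2+\cE(\varphi)<\infty$.
\end{lem}

\begin{proof}
Such functions clearly belong to $\cI$. Conversely, let $\varphi\in\cI$. Locally in $D$ and for small $t>0$, we have $\varphi(x,v)=\varphi(x+tv,v)$. Differentiating in $v$ in the sense of distributions shows that $\nabla_x\varphi\in L^2_{\rm loc}(D)$. So $\Xi=(\nabla_v\varphi,-\nabla_x\varphi)$ is defined a.e. The maps $\Phi_{\pm1}$ are $C^1$ symplectic diffeomorphisms on open sets of full measure, and they preserve $\varphi$. Hence $D\Phi_{\pm1}\,\Xi=\Xi\circ\Phi_{\pm1}$ a.e.

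Let $(\delta x_t,\delta v_t)=D\Phi_t(z)\Xi(z)$ and $j_z(t)=|\delta x_t|^2$. Between collisions, $j_z'=2\,\delta x\cdot\delta v$ and $j_z''=2|\delta v|^2$. Consider a collision with $v\cdot n>0$ before the impact. The collision point varies by the tangent vector $\delta y=\delta x-v\,(\delta x\cdot n)/(v\cdot n)$. With $\delta n=Dn\,\delta y$, differentiation of the reflection rule gives
\[
\delta x^+=\cR_y\delta x,\qquad\delta v^+=\cR_y\delta v-2(v\cdot\delta n)n-2(v\cdot n)\delta n .
\]
Therefore $j_z$ is continuous, and
\[
\delta x^+\cdot\delta v^+-\delta x\cdot\delta v=-2(v\cdot n)\,\delta y\cdot Dn\,\delta y\ge0 .
\]
It follows that $j_z$ is convex.

The nonnegative function $j_z(1)+j_z(-1)-2j_z(0)$ equals
\[
|\nabla_v\varphi|^2\circ\Phi_1+|\nabla_v\varphi|^2\circ\Phi_{-1}-2|\nabla_v\varphi|^2 ,
\]
whose integral against $\mu$ is zero. So $j_z$ is affine on $[-1,1]$ for a.e.\ $z$, and $2|\nabla_x\varphi(z)|^2=j_z''(0)=0$. Thus $\varphi=\varphi(v)$. The symmetry of its boundary values gives $\varphi\circ\cR_y=\varphi$ for a.e.\ $y$. By continuity of the action of $O(d)$ on $L^2$, the function $\varphi$ is $\mathcal G$-invariant.
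\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
(i) We claim that $\cI$ contains only functions of $|v|$. This is clear in the ergodic case. In the other two cases we use Lemma~\ref{lem:semi} and show that $\mathcal G=O(d)$. For the polygon, $\mathcal G$ contains a reflection and a rotation of infinite order, so $\mathcal G=O(2)$.

For small hard disks, $\Omega$ is connected and Lipschitz by~\cite[Section~4]{DLM}. We take for $\cS$ the set where at least two constraints are active. Let $(\mathbf e_i)$ denote the canonical bases. In $\R^N\otimes\R^2$, the normals to the wall are the vectors $\pm\mathbf e_i\otimes\mathbf e_k$ and $(\mathbf e_i-\mathbf e_j)\otimes\omega/\sqrt2$, with $|\omega|=1$. There are infinitely many of them, they span $\R^{2N}$, and they cannot be split into two nonempty mutually orthogonal families. If a subspace is $\mathcal G$-invariant, each normal lies in it or in its orthogonal complement. Hence $\mathcal G$ is infinite and irreducible. By the theorem of Eaton and Perlman~\cite{EP}, a closed group generated by reflections with these two properties is the whole orthogonal group.

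For functions of $|v|$, averaging over directions gives
\[
\int_{\Gamma_-}\varphi^2\,d\nu=\frac\kappa{m_d}\int|v|\varphi^2\,d\mu .
\]
The ground state defining $e_d$ is unique, hence radial. So $\Lambda=\gamma\,e_d(\kappa/(m_d\gamma))$, and we conclude by Theorems~\ref{th:rate} and~\ref{th:exit}.

(ii) In the disk, the angle between consecutive collision points is an irrational multiple of $\pi$ for almost every orbit. First integrals are therefore invariant under simultaneous rotations of $x$ and $v$. This gives the uniformity of $X_\tau$. Let $p$ be the distance from the origin to the line $x+\R v$. The flight time along this chord is $2\sqrt{1-p^2}/|v|$. Hence, for $\varphi,\psi\in\cI\cap L^2(\Gamma_-,\nu)$,
\[
\int_{\Gamma_-}\varphi\psi\,d\nu=\frac{\sigma(\Gamma)}{4\pi}\int\frac{|v|}{\sqrt{1-p^2}}\,\varphi\psi\,d\mu .
\]
So $\Lambda/\gamma$ is a function of $\kappa/\gamma$ alone. It is concave, hence continuous on $(0,\infty)$. Restricting~\eqref{eq:Lambda} to functions of $|v|$ gives the RRKM value, with a minimizer $g(|v|)>0$.

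Let $\psi=\zeta(|v|)(p^2-\frac14)$, where $\zeta\in C_c^\infty(0,\infty)$ is nonnegative and nonzero. Then $\psi\in\cI$, and $\int_\Omega\psi\,dx=0$ for each $v$. It follows that $\langle g,\psi\rangle=\cE(g,\psi)=0$. But $\int_{\Gamma_-}g\psi\,d\nu>0$, because $(1-p^2)^{-1/2}$ is increasing in $p$. Thus $g$ is not a critical point in $\cI$, and the inequality is strict.

(iii) By Lemma~\ref{lem:semi}, $\cI$ consists of functions of $v$ which are even in each coordinate. For them,
\[
\int_{\Gamma_-}\varphi^2\,d\nu=\gamma\int(s_1|v_1|+s_2|v_2|)\,\varphi^2\,d\mu .
\]
The problem separates. So $\Lambda=\gamma(e_1(s_1)+e_1(s_2))$, and $g$ is the product of the two one-dimensional ground states. The integral of $g\,d\nu$ over the windows normal to the $i$th axis is $\gamma s_i\int|v_i|g\,d\mu$. By the one-dimensional eigenvalue equation, it equals $\gamma e_1(s_i)\int g\,d\mu$. Theorem~\ref{th:exit} gives the result.
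\end{proof}

\appendix

\section{Construction of the reflected process}\label{app:process}

Given a continuous noise path $\eta$, we solve~\eqref{eq:sde} from one collision to the next. We call the trajectory \emph{regular} if its collisions at positive times are transversal, take place outside $\cS\cup\partial\Gamma$, and do not accumulate in finite time. The proof below adapts the classical flux argument for hard spheres, see~\cite{CIP}.

\begin{lem}\label{lem:process}
If $\gamma>0$, the trajectory is almost surely regular for every starting point in $D\cup\Sigma_-$. If $\gamma=0$, it is regular for $\mu$-a.e.\ starting point. The flow $\Phi_t$ preserves $\mu$, and $d\mu=dt\,d\nu$ in the flow coordinates near $\Sigma_\pm$.

At a regular trajectory, the collision times, the collision states, and the state at any other time depend continuously on the starting point, on $\gamma\ge0$, and on $\eta$ for locally uniform convergence.
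\end{lem}

\begin{proof}
The continuity follows from transversality, by induction on the number of collisions.

Fix $\eta$. In the variables $(x,v-\eta_t)$, free motion is the $C^1$ flow of a time-dependent vector field with divergence $-d\gamma$. The map sending $(t,y,v)$, with $y$ on the wall, to the state at time $0$ of the free trajectory through it therefore has Jacobian $e^{d\gamma t}|v\cdot n|$. By the area formula, free motion preserves the flux measure, which is $e^{d\gamma t}dx\,dv$ on time slices and $e^{d\gamma t}|v\cdot n|\,dt\,d\sigma\,dv$ on the wall. The same formula shows that the free trajectories which meet the wall tangentially, or meet $\cS\cup\partial\Gamma$, form a null set. Reflections also preserve the flux measure. By induction, for a.e.\ starting point all collisions are transversal and avoid $\cS\cup\partial\Gamma$.

Trajectories can be followed backwards in only one way. A given $(t,y,v)$ is thus the $k$th collision of the trajectory from $z$ for at most one pair $(z,k)$. Consider the number of collisions before time $t_0$ with speed at most $b$. Its integral over $z$ is bounded by the flux measure of $[0,t_0]\times\partial\Omega\times B(0,b)$, which is finite. So, for a.e.\ $z$, collisions can accumulate only if the speed blows up. Reflections preserve $H$, and It\^o's formula gives
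\[
dH(Z_t)=\gamma(d-|V_t|^2)\,dt+\sqrt{2\gamma}\,V_t\cdot dB_t .
\]
Hence $H(Z_t)-d\gamma t$ is a local supermartingale, bounded below on bounded time intervals. This excludes blow-up almost surely.

By Fubini's theorem, the trajectory is almost surely regular for a.e.\ $z$. For $\gamma=0$, the statements on $\mu$ follow from the conservation of the flux measure and of $H$.

Let finally $\gamma>0$ and $z\in D\cup\Sigma_-$. The free process has a density at each time $t>0$. So the trajectory is almost surely regular on the event that there is no collision in $(0,t]$. The probability of this event tends to $1$ as $t\to0$.
\end{proof}

The Markov property follows from this pathwise construction and the independence of the increments of $B$.

\section{The narrow escape problem on the half-ball}\label{app:halfball}

We start with a bound which holds for every domain, window and friction.

\begin{lem}\label{lem:picone}
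If $\varphi\in\cI$ is bounded and vanishes on $\Gamma_\pm$, then $\lambda\|\varphi\|^2\le\gamma\,\cE(\varphi)$.
\end{lem}

\begin{proof}
Let $0\le F\in C_c^\infty(D)$, $u=G_1F$ and $c>0$. We multiply $(1-\cL)u=F$ by $\varphi^2/(u+c)$, with the cutoffs used in Lemma~\ref{lem:res}. The boundary values of $\varphi^2\log(u+c)$ are symmetric outside $\Gamma$ and vanish on $\Gamma$. So the transport term disappears, by Lemma~\ref{lem:green}. We are left with
\[
\int\frac{F-u}{u+c}\,\varphi^2\,d\mu=\gamma\int\Big(\frac{2\varphi\,\nabla_v\varphi\cdot\nabla_vu}{u+c}-\frac{\varphi^2|\nabla_vu|^2}{(u+c)^2}\Big)d\mu\le\gamma\,\cE(\varphi).
\]
Let $F\to(1+\lambda)f$ in $L^2(\mu)$, so that $u\to f$. Then let $c\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:halfball}]
Let $p(x,v)$ be the distance from the origin to the line $x+\R v$. It is preserved by free flight, by reflection on the sphere, and by reflection on the flat face. We have $p\le\eps$ on $\Gamma^\eps_\pm$, and $|\nabla_vp|\le1/|v|$. For fixed $v$, the law of $p$ under the uniform measure on $\Omega$ has a density bounded by $Cp^{d-2}$. Also $\int|v|^{-2}d\mu<\infty$, since $d\ge3$. Every Lipschitz function $\psi$ thus gives an element $\psi(p)$ of $\cI$, with
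\[
\cE(\psi(p))\le C\int_0^1\psi'(p)^2\,p^{d-2}\,dp .
\]
For $d=3$ we take $\psi(p)=\log_+(p/\eps)/\log(1/\eps)$. For $d\ge4$ we take $\psi(p)=\min(1,(p/\eps-1)_+)$. In both cases $\psi(p)$ vanishes on $\Gamma^\eps_\pm$ and $\|\psi(p)\|\to1$. Lemma~\ref{lem:picone} gives
\[
\lambda_\eps\le\frac{C\gamma_\eps}{\log(1/\eps)}\quad(d=3),\qquad\lambda_\eps\le C\gamma_\eps\,\eps^{d-3}\quad(d\ge4).
\]
Since $\kappa_\eps$ is a constant multiple of $\eps^{d-1}$, the proposition follows.
\end{proof}

\end{document}
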